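\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\def\ord{\operatorname{ord}}
\def\fl#1{\lfloor#1\rfloor}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[On the non-cubicity of values of $q$-series]
{On the non-cubicity of values of the Rogers--Ramanujan continued fraction
and related $q$-series}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give lower bounds for the algebraic degree of values of the entire functions
$$
G(z)=G_{q,r}(z)=\sum_{k=0}^\infty\frac{z^k}{\prod_{j=1}^kq^{(r-1)j}(q^j-1)},
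\qquad |q|>1,\quad r\ge2.
$$
Let $q$ be an integer and $\alpha\ne0$ be rational. For $r=2$ we prove, with an
effective measure, that the Rogers--Ramanujan continued fraction
$G(q\alpha)/G(\alpha)$ is not algebraic of degree at most~$3$. For instance,
$[1;2,4,8,\dots]$ is not cubic. For every $r$, the ratios of
$G(\alpha),\dots,G(q^{r-1}\alpha)$ generate a field of degree greater than
$r^2-(r-1)/5$. This is asymptotically the square of the bound given by linear independence.
\end{abstract}

\maketitle

\section{Introduction and main results}
\label{s1}

For an integer $a\ge2$, consider the number
\begin{equation}
\label{e11}
\xi=[1;a,a^2,a^3,\dots],
\end{equation}
one of the continued fractions studied by Tasoev~\cite{Ta}. The denominators of its
convergents $P_k/Q_k$ satisfy $Q_{k+1}=a^{k+1}Q_k+Q_{k-1}$, so that
$$
Q_k\asymp a^{k(k+1)/2}
\qquad\text{and}\qquad
\biggl|\xi-\frac{P_k}{Q_k}\biggr|\asymp\frac1{a^kQ_k^2}.
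$$
Since $a^k\to\infty$, Liouville's inequality shows that $\xi$ is neither rational nor
quadratic. But $a^k=Q_k^{o(1)}$, so the argument stops at degree~$2$, and Roth's
theorem does not apply either.

The number~\eqref{e11} is the value $R_{a^2}(a)$ of the Rogers--Ramanujan continued fraction
\begin{equation}
\label{e12}
R_q(z)=1+\cfrac{zq^{-1}}{1+\cfrac{zq^{-2}}{1+\cfrac{zq^{-3}}{1+\dotsb}}}\,,
\qquad |q|>1.
\end{equation}
Other examples are
$$
[u;ua,ua^2,\dots]=uR_{a^2}\Bigl(\frac a{u^2}\Bigr),
\qquad
[u;va,ua,va^2,ua^2,\dots]=uR_a\Bigl(\frac1{uv}\Bigr).
$$
The function~\eqref{e12} belongs to the theory of the series
\begin{equation}
\label{e13}
F(z)=\sum_{k=0}^\infty\frac{z^k}{b(q)b(q^2)\dotsb b(q^k)},
\end{equation}
where $b$ is a polynomial of degree $r\ge1$ with $b(q^j)\ne0$ for all $j\ge1$.
The choices $b(x)=x$ and $b(x)=x-1$ give the Tschakaloff function and the
$q$-exponential function $E_q$. We write $G=G_{q,r}$ for the series with
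$b(x)=x^{r-1}(x-1)$. It satisfies
\begin{equation}
\label{e14}
G(q^rz)=G(q^{r-1}z)+zG(z),
\end{equation}
and for $r=2$ one has the classical formula $R_q(z)=G(qz)/G(z)$.

The central question about such series, which goes back to Mahler~\cite{Ma}, is the
transcendence of their values. For $R_q(1)$ with algebraic $q$, it was answered by Duverney,
Nishioka, Nishioka and Shiokawa~\cite{DNNS}, by means of Nesterenko's theorem on modular
functions~\cite{Ne}. At a general point $\alpha$ there is no modularity to use.
Irrationality results and measures for $R_q(\alpha)$ are due to Bundschuh~\cite{Bu},
Osgood~\cite{Os}, Shiokawa~\cite{Sh} and, over number fields, Matala-aho~\cite{Mat}.
Non-quadraticity was studied by Duverney and Shiokawa~\cite{DS}. For integral $q$ and
rational $\alpha\ne0$, the numbers $G(\alpha),\dots,G(q^{r-1}\alpha)$ are linearly
independent over~$\QQ$ (see Stihl~\cite{St} and Rochev~\cite{Ro}). Their ratios therefore
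generate a field of degree at least~$r$.

B\'ezivin~\cite{Be} introduced Hankel determinants into the subject and proved the
non-quadraticity of values of the Tschakaloff function. His estimates were sharpened by
Choulet~\cite{Ch}. Krattenthaler, Rochev, V\"a\"an\"anen and Zudilin~\cite{KRVZ} found large
cyclotomic factors in the determinants and thereby reached non-quadraticity for every
$b(x)=x-\lambda$; see also~\cite{Zu}.

The purpose of this article is to develop that method for equations of order $r\ge2$.
We do not obtain transcendence. We do get past degree~$2$ for the
function~\eqref{e12}, and we replace the lower bound $r$ by one of size $r^2$.

\begin{theorem}
\label{t1}
Let $r=2$, let $K\subset\mathbb C$ be a number field of degree $d\le3$, and let
$\alpha\in K$, $\alpha\ne0$. Let $q=\rho/\sigma$ be a fraction in lowest terms with $|q|>1$ and
$$
\gamma=\frac{\log|\rho|}{\log|\sigma|}>\frac{1813}{1813-468d}
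=\begin{cases}
1.3479\dots&\text{if $d=1$},\\
2.0672\dots&\text{if $d=2$},\\
4.4327\dots&\text{if $d=3$},
\end{cases}
$$
where $\gamma=\infty$ for integral $q$. Then $G(\alpha)$ and $G(q\alpha)$ are linearly
independent over~$K$.

In particular, for integral $q$, neither a zero of $G$ nor a value $R_q(\alpha)$ at a rational
point $\alpha\ne0$ is algebraic of degree at most~$3$.
\end{theorem}

Here $G(-qz)$ is Ramanujan's entire function with base $1/q$. We know of no earlier result that
excludes cubic values of $R_q$ outside the modular cases. For comparison, the convergents
of~\eqref{e12} give irrationality for $\gamma>2$, while Theorem~\ref{t1} also covers
$q=3/2$, $5/3$ and $7/4$.

The next theorem makes the result quantitative. As usual, $H(\theta)$ denotes the largest absolute
value of the coefficients of the minimal polynomial of $\theta$ over~$\ZZ$.

\begin{theorem}
\label{t2}
Let $q\in\ZZ$, $|q|>1$, and $\alpha\in\QQ$, $\alpha\ne0$. There is an effectively computable
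$c=c(q,\alpha)>0$ such that
$$
|R_q(\alpha)-\theta|\ge\begin{cases}
cH(\theta)^{-7}&\text{for all quadratic $\theta$},\\
cH(\theta)^{-20}&\text{for all cubic $\theta$}.
\end{cases}
$$
\end{theorem}

Theorem~\ref{t1} is a special case of a result valid for every order, every algebraic base and
every place. For a place $u$ of a number field $K$, let $|\cdot|_u$ extend the usual or a
$p$-adic absolute value of~$\QQ$, and let $d_u$ be the local degree. If $q\in K$ and
$|q|_w>1$, put
$$
\kappa=\frac{\sum_ud_u\log^+|q|_u}{d_w\log|q|_w}.
$$
For integral $q$ and a real place $w$, this is the degree $[K:\QQ]$.

\begin{theorem}
\label{t3}
Let $r\ge2$ and $q,\alpha\in K$, with $\alpha\ne0$ and $|q|_w>1$. Evaluate the series in the
completion~$K_w$.
\begin{itemize}
\item[(a)] If $\bigl(G(\alpha),G(q\alpha),\dots,G(q^{r-1}\alpha)\bigr)$ is proportional to a
vector in~$K^r$, then
$$
\kappa\ge\Lambda_r:=r^2-\frac{r(r-1)(43r-27)}{250r^2-157r+250}>r^2-\frac{r-1}5.
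$$
\item[(b)] Let $F$ be the series~\eqref{e13} for an arbitrary $b\in K[x]$ of degree~$r$. If
$F(\alpha),F(q\alpha),\dots,F(q^{r-1}\alpha)$ all lie in $K$, then $\kappa\ge(r-2)^2/4$.
\end{itemize}
\end{theorem}

We have $\Lambda_2=1813/468=3.8739\dots$, and $\Lambda_r>r^2-1$ for $r\le6$. Thus, for integral
$q$ and rational $\alpha\ne0$, the ratios of the values in~(a) generate a field of degree at least
$4$, $9$, $16$, $25$, $36$ when $r=2$, $3$, $4$, $5$, $6$, respectively.

\medskip
In Section~\ref{s2} we introduce a two-sided sequence and the minors of a shifted Hankel matrix
built from it. Their degree, order and size are estimated in Section~\ref{s3}. In
Section~\ref{s4} we prove a cyclotomic factorization that holds for arbitrary linear
$q$-difference systems. Section~\ref{s5} contains a non-vanishing lemma and the proofs of the
theorems.

\section{Adaptation of B\'ezivin's construction}
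\label{s2}

Fix $r\ge2$. For the moment, let $q,\alpha,x_0,\dots,x_{r-1}$ be indeterminates. Define
$(v_m)_{m\in\ZZ}$ by
\begin{equation}
\label{e21}
v_{-j}=x_j\quad(0\le j<r),
\qquad
\alpha v_m=q^m(v_{m-r}-v_{m-r+1})\quad(m\in\ZZ).
\end{equation}
The recurrence determines $v_1,v_2,\dots$ in turn. In the opposite direction it reads
\begin{equation}
\label{e22}
v_{-k}=v_{1-k}+\alpha q^{k-r}v_{r-k}\qquad(k\ge r).
\end{equation}
Hence every $v_m$ is a linear form in the $x_j$ with coefficients in $\ZZ[q,\alpha^{\pm1}]$.
The exponents of $\alpha$ in $v_m$ lie between $-|m|$ and $|m|$. The \emph{length} of $v_m$,
that is, the sum of the absolute values of its integer coefficients, is at most~$2^{|m|}$.

By~\eqref{e14},
\begin{equation}
\label{e23}
x_j=G(q^j\alpha)\quad(0\le j<r)
\qquad\text{implies}\qquad
v_m=G(q^{-m}\alpha)\quad(m\in\ZZ).
\end{equation}
This particular sequence tends to $1$ as $m\to+\infty$. So the $r$ values $G(q^j\alpha)$ cannot
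all vanish.

For integers $n\ge1$ and $0\le s\le n$, consider the rectangular Hankel matrix
\begin{equation}
\label{e24}
(v_{i+j-s})_{0\le i\le n-1,\ 0\le j\le n+r-2}.
\end{equation}
We denote by $V_n$ any one of its maximal minors:
\begin{equation}
\label{e25}
V_n=\det_{0\le i,t\le n-1}(v_{i+j_t-s}),
\qquad 0\le j_0<\dots<j_{n-1}\le n+r-2.
\end{equation}
Note that $t\le j_t\le t+r-1$. All estimates below are uniform in $s$ and in the choice of
columns.

As in~\cite{Be} and~\cite{KRVZ}, we compare an analytic upper bound for $V_n$ with an arithmetic
lower bound. The shift $s$ lets the matrix reach into the negative indices, which lowers its
degree in~$q$. The $r-1$ extra columns guarantee a non-zero minor for \emph{every}~$n$. The lack
of such a statement was identified at the end of~\cite{KRVZ} as the obstacle to quantitative
results in the first-order case.

With $\tau=s/n$, the three constants that govern the proof are
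\begin{equation}
\label{e26}
A=\frac{r+2}6-\frac\tau2,
\qquad
B=\frac{(1-\tau)^2}{2r}+\frac1{6r^2},
\qquad
C=\frac{(2-\tau)^3}{12(r-1)}+\frac{\tau^3}{12r}.
\end{equation}

\section{Determinant estimates}
\label{s3}

We write $\ord_q$ for the order of vanishing at $q=0$. Introduce the convex functions
$$
\delta(y)=\begin{cases}
y^2/(2r-2)&\text{if $y\ge0$},\\
y^2/(2r)&\text{if $y\le0$},
\end{cases}
\qquad
\omega(y)=\begin{cases}
y^2/(2r)&\text{if $y\ge0$},\\
0&\text{if $y\le0$}.
\end{cases}
$$

\begin{lemma}
\label{l1}
For all $m\in\ZZ$ we have $\deg_qv_m\le\delta(m)+O(|m|)$ and $\ord_qv_m\ge\omega(m)$.
The implied constant depends only on~$r$.
\end{lemma}

\begin{proof}
For $m>-r$ we claim that $\deg_qv_m\le(m+r)^2/(2r-2)$. This is clear for $m\le0$. For $m\ge1$
it follows by induction from~\eqref{e21}, because
$$
\frac{(m+r)^2-(m+1)^2}{2r-2}=m+\frac{r+1}2\ge m.
$$
For $k\ge0$ we have $\deg_qv_{-k}\le k^2/(2r)$, by induction from~\eqref{e22} and the identity
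$k-r+(k-r)^2/(2r)=(k^2-r^2)/(2r)$.

The bound for the order is trivial when $m\le0$. For $m\ge1$, induction and~\eqref{e21} give
$\ord_qv_m\ge m+\omega(m-r)$. The right-hand side equals $(m^2+r^2)/(2r)$ if $m\ge r$, and $m$
if $m\le r$. In both cases it is at least $\omega(m)$.
\end{proof}

\begin{proposition}
\label{p1}
The determinant~\eqref{e25} satisfies $\deg_qV_n\le Cn^3+O(n^2)$ and
$$
\ord_qV_n\ge e_0:=\lceil n\,\omega(n-1-s)\rceil=\frac{(1-\tau)^2}{2r}\,n^3+O(n^2).
$$
\end{proposition}

\begin{proof}
By Lemma~\ref{l1} and the convexity of $\delta$, the entry in position $(i,t)$ has degree at most
$$
\delta(i+t-s)+O(n)\le\tfrac12\delta(2i-s)+\tfrac12\delta(2t-s)+O(n).
$$
Hence every product in the expansion of $V_n$ has degree at most
$$
\sum_{i=0}^{n-1}\delta(2i-s)+O(n^2)=\frac12\int_{-s}^{2n-s}\delta(y)\,dy+O(n^2)=Cn^3+O(n^2).
$$
In every such product, the mean of the $n$ indices is at least $n-1-s$. Since $\omega$ is convex
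and non-decreasing, Lemma~\ref{l1} shows that the product has order at least
$n\,\omega(n-1-s)$.
\end{proof}

The analytic estimate holds for every series~\eqref{e13} and for arbitrary minors. Its proof uses
the classical expansion of a determinant of moments, as in \cite[Lemma~2.2]{Be}.

\begin{proposition}
\label{p2}
Let $F$ be a series~\eqref{e13} with $\deg b=r\ge2$ over a complete valued field, and let
$|q|>1$ and $\alpha\ne0$. For any integers $0\le s\le2n$, $0\le i_0<\dots<i_{n-1}$ and
$0\le j_0<\dots<j_{n-1}$, we have
$$
\Bigl|\det_{0\le\mu,\nu\le n-1}\bigl(F(q^{s-i_\mu-j_\nu}\alpha)\bigr)\Bigr|
\le|q|^{-(r+2)n^3/6+sn^2/2+O(n^2)}.
$$
The implied constant depends only on $b$, $q$ and $\alpha$.
\end{proposition}

\begin{proof}
Write $F(\alpha z)=\sum_kc_kz^k$. The quotients $|b(q^j)|/|q|^{rj}$, $j\ge1$, are bounded away
from zero. So there is a constant $\eta\ge0$ with $|c_k|\le|q|^{-rk^2/2+\eta k}$ for all $k\ge0$.
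By the Cauchy--Binet formula, the determinant equals the absolutely convergent sum
$$
\sum_{0\le k_0<\dots<k_{n-1}}
\det_{\mu,t}(q^{-i_\mu k_t})\,\det_{\nu,t}(q^{-j_\nu k_t})\prod_{t=0}^{n-1}c_{k_t}q^{sk_t}.
$$
Since $i_\mu\ge\mu$ and $j_\nu\ge\nu$, the rearrangement inequality bounds each of the two
determinants in absolute value by $n!\prod_t|q|^{-(n-1-t)k_t}$. Moreover, $k_t\ge t$.
The absolute value of the sum is therefore at most
$$
n!^2\prod_{t=0}^{n-1}\sum_{k\ge t}|q|^{-\phi_t(k)},
\qquad
\phi_t(k)=\frac{rk^2}2+(2n-2-2t-s-\eta)k.
$$
For $y\ge0$ we have
$$
\phi_t(t+y)-\phi_t(t)=\frac{ry^2}2+\bigl((r-2)t+2n-s-2-\eta\bigr)y\ge y^2-(2+\eta)y.
$$
Thus the inner sum is $O(|q|^{-\phi_t(t)})$, uniformly in $t$, $s$ and $n$. Finally,
$$
\sum_{t=0}^{n-1}\phi_t(t)=\frac{(r+2)n^3}6-\frac{sn^2}2+O(n^2),
$$
which gives the assertion.
\end{proof}

In particular, under the specialization~\eqref{e23},
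\begin{equation}
\label{e31}
|V_n|\le|q|^{-An^3+O(n^2)}.
\end{equation}

\section{Cyclotomic factors}
\label{s4}

Put $(q;q)_k=(1-q)(1-q^2)\dotsb(1-q^k)$, with $(q;q)_0=1$. Let $\cS$ be the forward shift on
sequences, $(\cS v)_m=v_{m+1}$.

The idea of the next proof is to expand at a root of unity and to annihilate the Taylor
coefficients by difference operators. It is taken from \cite[Section~4]{KRVZ}, where a
first-order inhomogeneous recurrence is treated. The Cayley--Hamilton theorem allows us to apply
it to any system.

\begin{proposition}
\label{p3}
Let $\cR$ be an integral domain of characteristic zero, and let $T(q,y)$ be an $r\times r$ matrix
over $\cR[q^{\pm1},y^{\pm1}]$. Suppose that the vectors $Y_m\in\cR[q]^r$ satisfy
$$
Y_{m+1}=T(q,q^m)Y_m\qquad(m\in\ZZ),
$$
and let $v_m$ be the first coordinate of $Y_m$. Then, for all $s\in\ZZ$ and $N\ge n$, every
$n\times n$ minor of the matrix $(v_{i+j-s})_{0\le i<n,\ 0\le j<N}$ is divisible in $\cR[q]$ by
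\begin{equation}
\label{e41}
\prod_{i=0}^{n-1}(q;q)_{\fl{i/r}}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\Omega$ be an algebraically closed field containing $\cR$, and let $\zeta\in\Omega$ be a
primitive $l$-th root of unity. Put $a_i=\fl{i/(rl)}$. The multiplicity of $\zeta$ as a root
of~\eqref{e41} is $a_0+\dots+a_{n-1}$. The polynomial~\eqref{e41} has leading coefficient
$\pm1$. It therefore suffices to prove, for every $l$ and $\zeta$, that each minor vanishes at
$\zeta$ to at least this order.

Substitute $q=\zeta e^h$ and expand in formal power series in $h$:
$$
T(q,q^m)=\sum_{\nu\ge0}T_\nu(m)h^\nu,
\qquad
Y_m=\sum_{t\ge0}Y_m^{(t)}h^t.
$$
The entries of $T_\nu(m)$ are polynomials in $m$ of degree at most $\nu$ with $l$-periodic
coefficients. The matrices
$$
M(m)=T_0(m+l-1)\dotsb T_0(m+1)T_0(m)
$$
differ from one another by cyclic permutations of their factors. They therefore have a common
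characteristic polynomial $\chi$. Set $\Pi=\chi(\cS^l)$, a monic polynomial of degree $rl$
in~$\cS$. Let $\cE_j$ be the kernel of $\Pi^j$ in $\Omega^\ZZ$, so that
$0=\cE_0\subset\cE_1\subset\dotsb$. We say that a sequence of vectors lies in $\cE_j$ if all its
coordinates do. These spaces have three properties.

\smallskip
(i) \emph{The space $\cE_j$ is stable under $\cS$ and under multiplication by $l$-periodic
sequences.} Indeed, both operations commute with~$\Pi$.

\smallskip
(ii) \emph{Multiplication by $m$ maps $\cE_j$ into $\cE_{j+1}$.} For any polynomial $P$ and any
sequence $f$ we have
$$
P(\cS)(mf)=mP(\cS)f+\cS P'(\cS)f.
$$
If $P(\cS)=\Pi^{j+1}$, then both $P(\cS)$ and $P'(\cS)$ are divisible by $\Pi^j$.

\smallskip
(iii) \emph{If the sequence $Z_{m+1}-T_0(m)Z_m$ lies in $\cE_j$, then $Z$ lies in $\cE_{j+1}$.}
By~(i), the congruence $Z_{m+1}\equiv T_0(m)Z_m$ of sequences modulo $\cE_j$ may be iterated.
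This gives $Z_{m+al}\equiv M(m)^aZ_m$ for every $a\ge0$. Hence
$(\Pi Z)_m\equiv\chi(M(m))Z_m=0$, that is, $\Pi Z\in\cE_j$.

\smallskip
We claim that $Y^{(t)}\in\cE_{2t+1}$ for all $t\ge0$. Comparison of the coefficients of $h^t$
gives
$$
Y_{m+1}^{(t)}-T_0(m)Y_m^{(t)}=\sum_{\nu=1}^tT_\nu(m)Y_m^{(t-\nu)}.
$$
By induction, (i) and (ii), the $\nu$-th summand lies in
$\cE_{2(t-\nu)+1+\nu}\subset\cE_{2t}$. For $t=0$ the sum is empty. Now (iii) proves the claim.
It follows that the coefficient of $h^t$ in $\Pi^av$ vanishes whenever $2t<a$. In other words,
\begin{equation}
\label{e42}
\ord_h(\Pi^av)_m\ge\frac a2\qquad(a\ge0,\ m\in\ZZ).
\end{equation}

The operator $P_i=\cS^{i-rla_i}\Pi^{a_i}$ is a monic polynomial of degree $i$ in $\cS$ with
coefficients in~$\Omega$. So the matrix
$$
\bigl((P_iP_jv)_{-s}\bigr)_{0\le i<n,\ 0\le j<N}
$$
is obtained from the Hankel matrix by multiplication on both sides by unitriangular matrices
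over~$\Omega$. By~\eqref{e42}, its $(i,j)$ entry has order at least $(a_i+a_j)/2$ in~$h$. Since
the sequence $(a_j)$ is non-decreasing, each of its $n\times n$ minors has order at least
$a_0+\dots+a_{n-1}$. The maximal minors of the Hankel matrix are $\Omega$-linear combinations of
these minors, so they obey the same bound.
\end{proof}

\begin{remark}
For $r=1$ and $v_m=q^{m(m-1)/2}$, the Hankel determinant is a Vandermonde determinant up to a
power of $q$. It equals~\eqref{e41} up to sign and a power of~$q$, so the proposition is exact in
this case.
\end{remark}

Proposition~\ref{p3} applies to the sequence~\eqref{e21}. One takes
$\cR=\ZZ[\alpha^{\pm1},x_0,\dots,x_{r-1}]$ and $Y_m=(v_m,\dots,v_{m+r-1})^{\mathsf T}$, and uses
$v_{m+r}=\alpha^{-1}q^{m+r}(v_m-v_{m+1})$. We now collect what is known about the
polynomial~$V_n$.

\begin{proposition}
\label{p4}
The determinant~\eqref{e25} factors as $V_n=\Delta_n\wt V_n$, where
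$$
\Delta_n=q^{e_0}\prod_{i=0}^{n-1}(q;q)_{\fl{i/r}}
\qquad\text{and}\qquad
\wt V_n\in\ZZ[q,\alpha^{\pm1},x_0,\dots,x_{r-1}].
$$
The factor $\wt V_n$ is homogeneous of degree $n$ in the $x_j$. Its exponents of $\alpha$ are
$O(n^2)$, its length is at most $\exp(O(n^2\log2n))$, and
$$
\deg_q\wt V_n\le(C-B)n^3+O(n^2).
$$
For every fixed value of $q$ with $|q|>1$, we have $|\Delta_n|=|q|^{Bn^3+O(n^2)}$.
\end{proposition}

\begin{proof}
The factorization follows from Propositions~\ref{p1} and~\ref{p3}, because~\eqref{e41} has
constant term~$1$. We have
$$
\deg_q\Delta_n=e_0+\sum_{i=0}^{n-1}\binom{\fl{i/r}+1}2=Bn^3+O(n^2).
$$
This gives the degree bound. It also gives the last assertion, since the product
$\prod_{j\ge1}|1-q^{-j}|$ converges to a non-zero limit. The assertions about $\alpha$ and the
$x_j$ are inherited from $V_n$.

The length of $V_n$ is $\exp(O(n^2))$, and its degree $D$ in $q$ is $O(n^3)$. To obtain
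$\wt V_n$, we divide it by a power of $q$ and by at most $n^2$ factors $1-q^j$. Each of the latter
divisions is a multiplication by $1+q^j+\dots+q^{jD}$, followed by a truncation. It multiplies the
length by at most $D+1$.
\end{proof}

\section{Arithmetic conclusions}
\label{s5}

It remains to find a non-zero minor. The following zero estimate, of the type of Shidlovskii's
lemma, takes the place of Kronecker's rationality criterion.

\begin{lemma}
\label{l2}
Specialize $q,\alpha,x_0,\dots,x_{r-1}$ to elements of a field. Assume that $q\alpha\ne0$, that
$q$ is not a root of unity, and that the $x_j$ are not all zero. Then the matrix~\eqref{e24} has
rank $n$, for all $n$ and~$s$.
\end{lemma}

\begin{proof}
Let $\cX$ be the invertible operator $(\cX f)_m=\alpha q^{-m}f_m$. For every polynomial $P$ we
have $\cX P(\cS)=P(q\cS)\cX$. The recurrence~\eqref{e21} says that
$$
\cX v=\cS^{-r}(1-\cS)v.
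$$

Suppose that the rows are dependent. Then there is a non-zero polynomial $P$ of degree
$e\le n-1$ such that $f=P(\cS)v$ vanishes at $n+r-1$ consecutive integers. After removing a power
of $\cS$, we may assume that $P(0)\ne0$. From $\cX f=P(q\cS)\cS^{-r}(1-\cS)v$ we get
$$
P(\cS)\cX f=P(q\cS)\cS^{-r}(1-\cS)f.
$$
At the index $m$, the left-hand side involves $f_m,\dots,f_{m+e}$, and the right-hand side
involves $f_{m-r},\dots,f_{m+e-r+1}$. Since $r\ge2$, the term $f_{m+e}$ occurs only on the left
and the term $f_{m-r}$ only on the right. Both have non-zero coefficients. So $f$ satisfies a
recurrence of order $e+r\le n+r-1$ that can be solved in both directions. Consequently $f=0$.

Thus some non-zero polynomial in $\cS$ annihilates $v$. Let $P$ now be one of least degree $e$;
then $P(0)\ne0$. We have
$$
\cX P(q^{-1}\cS)v=P(\cS)\cX v=\cS^{-r}(1-\cS)P(\cS)v=0,
$$
so $P(q^{-1}\cS)$ also annihilates $v$. By minimality, it is proportional to $P(\cS)$. Comparing
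the constant and the leading coefficients, we find $q^e=1$. Hence $e=0$ and $v=0$, contrary to the
hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{t3}}]
(a) Write $G(q^j\alpha)=\lambda x_j$ for $0\le j<r$, with $x_j\in K$ and $\lambda\in K_w$. By the
observation after~\eqref{e23}, $\lambda\ne0$ and the $x_j$ are not all zero. The
sequence~\eqref{e21} then lies in $K$, and $v_m=\lambda^{-1}G(q^{-m}\alpha)$ in $K_w$.

Let $n$ be a large multiple of $5$, and take $s=3n/5$. By Lemma~\ref{l2}, we can choose the columns
so that $V_n\ne0$. Then $\wt V_n$ is a non-zero element of~$K$. From~\eqref{e31} and
Proposition~\ref{p4} we obtain
$$
\log|\wt V_n|_w\le-(A+B)n^3\log|q|_w+O(n^2).
$$
At every other place $u$, Proposition~\ref{p4} gives
$$
\log|\wt V_n|_u\le(C-B)n^3\log^+|q|_u+O(n^2\log n).
$$
The error term is absent at the non-archimedean places where $q$, $\alpha^{\pm1}$ and the $x_j$
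are integral, hence at all but finitely many places. We apply the product formula, divide by
$n^3d_w\log|q|_w$, and let $n\to\infty$. The result is $A+B\le(\kappa-1)(C-B)$, that is,
\begin{equation}
\label{e51}
A+C\le\kappa(C-B).
\end{equation}
For $\tau=3/5$, the formulas~\eqref{e26} give
$$
A+C=\frac{250r^3-200r^2+320r-27}{1500\,r(r-1)},
\qquad
C-B=\frac{250r^2-157r+250}{1500\,r^2(r-1)}>0.
$$
The quotient of these two numbers is $\Lambda_r$. The inequality $\Lambda_r>r^2-(r-1)/5$ amounts
to $35r^2-22r+250>0$.

\smallskip
(b) Write $b(x)=\sum_ib_ix^i$ and $f_m=F(q^m\alpha)$. The series~\eqref{e13} satisfies
$\sum_ib_iF(q^iz)=zF(z)+b(1)$, whence
$$
b_rf_{m+r}=\alpha q^mf_m-\sum_{i<r}b_if_{m+i}+b(1).
$$
So $f_m\in K$ for all $m\ge0$. Since $m+m^2/(2r)\le(m+r)^2/(2r)$, induction gives
$$
|f_m|_u\le c_u^{m+1}\max(1,|q|_u)^{m^2/(2r)},
$$
with constants $c_u\ge1$ that equal $1$ for almost all $u$. Put
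$W_n=\det_{0\le i,j<n}(f_{i+j})$. Using $(i+j)^2\le2i^2+2j^2$, we get
$$
\log|W_n|_u\le\frac{2n^3}{3r}\log^+|q|_u+O(n^2),
$$
again with no error term for almost all $u$. At the place $w$, we reverse the order of the rows
and of the columns and apply Proposition~\ref{p2} with $s=2n-2$. This yields
$$
\log|W_n|_w\le-\frac{(r-4)n^3}6\log|q|_w+O(n^2).
$$
If $W_n\ne0$ for infinitely many $n$, the product formula gives
$\kappa\ge1+r(r-4)/4=(r-2)^2/4$, as required.

Otherwise, by Kronecker's criterion \cite[Part~VII, Problem~24]{PS}, the series $\sum_mf_mz^m$ is
rational. There is then a non-zero polynomial $P(x)=\sum_ip_ix^i$ such that the entire function
$\sum_ip_iF(q^iz)$ vanishes at $z=q^m\alpha$ for all large $m$. This function is not zero, because
its $k$-th Taylor coefficient is $P(q^k)$ times that of $F$. By Jensen's formula, its maximum on
$|z|_w=|q|_w^y$ is at least $|q|_w^{y^2/2-O(y)}$ as $y\to\infty$. (For non-archimedean $w$, the
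maximum is taken over a completed algebraic closure of $K_w$.) But its Taylor coefficients bound
this maximum by $|q|_w^{y^2/(2r)+O(y)}$. As $r\ge2$, this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{t1}}]
Let $w$ be the place given by the inclusion $K\subset\mathbb C$. We have
$\sum_ud_u\log^+|q|_u=d\log|\rho|$. So the hypothesis on $\gamma$ gives
$$
\kappa\le\frac d{1-1/\gamma}<\frac{1813}{468}=\Lambda_2.
$$
By Theorem~\ref{t3}(a), the pair $(G(\alpha),G(q\alpha))$ is not proportional to a vector in
$K^2$. This is the asserted linear independence. The last statement of the theorem follows on
taking for $K$ the field generated by a zero of $G$, or by $R_q(\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{t2}}]
Here we take $r=2$ and $s=0$, so that $A=C=2/3$ and $B=7/24$. Put $\mu=R_q(\alpha)$, and let
$\theta$ be algebraic of degree $d\in\{2,3\}$. By Theorem~\ref{t1}, $G(\alpha)\ne0$ and
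$\theta\ne\mu$. We may assume that $|\theta-\mu|\le|q|^{-4}$. Define $n\ge1$ by
\begin{equation}
\label{e52}
|q|^{-4(n+1)^2}<|\theta-\mu|\le|q|^{-4n^2}.
\end{equation}
All implied constants below are effective and depend only on $q$ and $\alpha$.

Set $x_0=1$ and $x_1=X$, and regard $v_m$, $V_n$ and $\wt V_n$ as polynomials in $X$. By
Lemma~\ref{l2}, we can choose the columns so that $V_n(\theta)\ne0$. For $m\ge0$ we have
$$
v_m(\theta)=\frac{G(q^{-m}\alpha)}{G(\alpha)}+(\theta-\mu)g_m,
\qquad
|g_m|\le|q|^{m^2/2+O(m+1)},
$$
where $g_m$ is the coefficient of $X$ in $v_m$ and the bound comes from Lemma~\ref{l1}.

Expand $V_n(\theta)$ as the determinant of a sum of two matrices. This gives at most $4^n$ terms.
Up to sign, each term is a minor of some size $k$ of the first matrix, multiplied by the
complementary minor of the second. By Proposition~\ref{p2}, the first minor is at most
$|q|^{-2k^3/3+O(n^2)}$ in absolute value. Since $(i+j)^2/2\le i^2+j^2$, the second is at most
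$$
|\theta-\mu|^{n-k}\,|q|^{2(n^3-k^3)/3+O(n^2)}.
$$
By~\eqref{e52}, the total exponent of $|q|$ is at most
$$
-\tfrac23n^3+\tfrac43(n^3-k^3)-4n^2(n-k)+O(n^2)\le-\tfrac23n^3+O(n^2).
$$
Hence $|V_n(\theta)|\le|q|^{-2n^3/3+O(n^2)}$.

Multiply $\wt V_n(X)$ by a positive integer of size $\exp(O(n^2))$ that clears the denominators
coming from $\alpha^{\pm1}$. We obtain $P\in\ZZ[X]$ of degree at most $n$. By
Proposition~\ref{p4}, its value at $\theta$ and its length $L(P)$ satisfy
$$
0<|P(\theta)|\le|q|^{-23n^3/24+O(n^2)},
\qquad
L(P)\le|q|^{9n^3/24+O(n^2\log2n)}.
$$
Liouville's inequality states that $|P(\theta)|\ge L(P)^{1-d}M(\theta)^{-n}$, where
$M(\theta)\le2H(\theta)$ is the Mahler measure of $\theta$. Therefore
$$
\log H(\theta)\ge\frac{32-9d}{24}\,n^2\log|q|-O(n\log2n).
$$
Combining this with the left-hand inequality in~\eqref{e52}, we get
$|\theta-\mu|\ge cH(\theta)^{-\beta}$ for every fixed $\beta>96/(32-9d)$, with an effective
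$c=c(q,\alpha,\beta)>0$. The number $96/(32-9d)$ equals $48/7<7$ for $d=2$, and $96/5<20$ for
$d=3$.
\end{proof}

\begin{remark}
Our estimates stop just short of degree $4$ for $R_q(\alpha)$. For $r=2$ and $y=2-\tau\in[1,2]$,
inequality~\eqref{e51} reads $\kappa\ge(y^3+6y^2)/(y^3+1)$. The right-hand side is less than $4$,
because $3y^3-6y^2+4\ge4/9$ on this interval. So it remains open whether the number~\eqref{e11}
can be quartic.

A transcendence proof would have to use more than the existence of a linear $q$-difference
equation. For an integer $q\ge2$, the transcendental entire function
$f(z)=E_q(z)E_{q^2}(-qz^2)$ has rational Taylor coefficients and satisfies
$f(qz)=(1+z)(1-qz^2)f(z)$. Yet Euler's identity gives
$$
f(1)=\prod_{j\ge1}(1+q^{-j})(1-q^{1-2j})=1,
$$
so $f(q^m)$ is a non-zero rational number for every $m\in\ZZ$.
\end{remark}

\end{document}
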